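\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amssymb,amsmath}
\newcommand{\He}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\der}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Htwe}{{\mathcal H}^2_{|\cdot|}}
\newcommand{\Op}{$({\rm O}_p)$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ap}{ap}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}

\begin{document}

\title[Sharp regularity for nonexistence of horizontal surfaces]
{{\bf Sharp regularity for the nonexistence of horizontal surfaces in the Heisenberg group}}
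\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Heisenberg group $\He^1$ is known to contain no horizontal surfaces of class $W^{1,1}$.
We find exactly where this nonexistence stops. For every $1\le p\le\infty$ we characterize,
by an integral condition, the $L^p$ moduli of continuity that a parametrization of a horizontal
surface can have. The same condition governs every non-involutive distribution, and for $p=\infty$
the obstruction is Osgood's condition $\int_0 dt/\omega(t)=\infty$.
For continuous parametrizations we also remove all assumptions on differentiability and rank.
In particular, Osgood's condition is necessary and sufficient for every image of a square with Euclidean modulus
$\omega$ and positive Euclidean area to have positive sub-Riemannian measure $\cH^3$.
\end{abstract}
\maketitle

We identify the Heisenberg group $\He^1$ with $\R^3$, where the product is
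$xy=x+y+(0,0,x_1y_2-x_2y_1)$ and the horizontal planes are spanned by
\[
X_1=\der_{x_1}-x_2\der_{x_3},\qquad X_2=\der_{x_2}+x_1\der_{x_3}.
\]
We write $d$ for the Carnot--Carath\'eodory distance, $\cH^\alpha$ for its Hausdorff measures,
$\cH^\alpha_{|\cdot|}$ for the Euclidean ones and $|E|$ for Lebesgue measure.
Some results concern an arbitrary $C^1$ distribution $\cV$ of $k$-planes in $\R^N$.
In that case we fix a smooth Riemannian metric, and $d(a,b)\in[0,\infty]$ is the infimum of the lengths
of the curves from $a$ to $b$ that are horizontal, that is, tangent to $\cV$.
Throughout, $Q=[0,1]^m$, $p'$ is the exponent conjugate to $p$, and $c,C$ are positive constants
independent of the scales under consideration.

Magnani \cite{Mag} proved that $W^{1,1}$ graphs and parametrized $W^{1,4/3}$ surfaces in $\He^1$
are never horizontal and have positive measure $\cH^3$.
Magnani, Mal\'y and Mongodi \cite{MMM} lowered the exponent $4/3$ to $1$. They, and also
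Balogh, Haj\l asz and Wildrick \cite{BHW}, showed that a.e.\ horizontal $W^{1,1}$ mappings into $\He^n$
have rank at most $n$. Theorems~\ref{frob} and~\ref{heis} below extend the rank bound and the positivity of $\cH^3$ beyond the
Sobolev classes, and Theorem~\ref{sharp} shows that the extensions are optimal.

\begin{Def}
A {\em modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$
that vanishes exactly at $0$. Let $1\le p\le\infty$ and let $(Y,d_Y)$ be a metric space, with infinite distances allowed.
A measurable $f:Q\to Y$ belongs to $B^\omega_p(Q,Y)$ if
\[
[f]_{p,\omega}=\sup_{z\ne0}\frac{\|d_Y(f(\cdot+z),f(\cdot))\|_{L^p(Q\cap(Q-z))}}{\omega(|z|)}<\infty .
\]
A {\em horizontal surface of class $B^\omega_p$} is the image of a mapping $f\in B^\omega_p(Q,(\He^1,d))$, $m=2$,
such that, on a set of positive measure, the approximate differential $\ap Df(x)$ exists and maps $\R^2$ onto the horizontal
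plane at $f(x)$.
\end{Def}

\begin{Rem}\label{sob}
A $W^{1,1}$ mapping into $\R^{2n+1}=\He^n$ that is a.e.\ horizontal restricts to an absolutely continuous horizontal curve on
almost every line parallel to an axis. Integrating the lengths of these curves, we see that it belongs to
$B^\omega_1(Q,(\He^n,d))$ with $\omega(t)=t$. The same holds for any $\cV$, if lengths are Euclidean.
\end{Rem}

\begin{Def}
A modulus $\omega$ satisfies {\em condition \Op} if
\[
\frac{t\log(1/t)}{\omega(t)}\notin L^{p'}\Big(\big(0,\tfrac12\big),\frac{dt}{t\log(1/t)}\Big).
\]
\end{Def}

Thus $({\rm O}_\infty)$ is Osgood's condition $\int_0 dt/\omega(t)=\infty$, and $({\rm O}_1)$ reads
\[
\liminf_{t\to0}\frac{\omega(t)}{t\log(1/t)}=0 .
\]
A modulus equal to $t\log(1/t)(\log\log(1/t))^b$ near $0$ satisfies \Op\ exactly when
$p>1$ and $b\le1-1/p$, or $p=1$ and $b<0$.

\begin{Rem}\label{disc}
For $j\ge0$ we set
\[
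h_j=2^{-2^j},\qquad L_j=\frac{\omega(h_j)}{h_j},\qquad b_j=\frac{2^j}{L_j},\qquad J=\{j: L_j\le4^j\}.
\]
By concavity $\omega(t)/t$ is nonincreasing. Hence $L_j\ge L_0$, and on $[h_{j+1},h_j]$ the function in \Op\
lies between $cb_{j+1}$ and $Cb_j$. All these intervals have measure $\log2$, and $b_j\le2^{-j}$ for $j\notin J$.
Therefore
\[
({\rm O}_p)\iff (b_j)_{j\ge0}\notin\ell^{p'}\iff (b_j)_{j\in J}\notin\ell^{p'} .
\]
In particular \Op\ implies that $J$ is infinite. For fixed $0<\beta<\beta'$ we have $\sum_{j\in J}L_jh_j^\beta<\infty$, and the
intervals $[h_j^{\beta'},h_j^\beta]$ have bounded overlap.
\end{Rem}

\begin{Lem}\label{loop}
Assume \Op. Let $f\in B^\omega_p(Q,(\R^N,d))$ and $G\in C^1(\R^m,\R^N)$, and let $\alpha$ be a $C^1$ one-form that
vanishes on $\cV$. Then $G^*\alpha=0$ and $G^*d\alpha=0$ a.e.\ on $\{f=G\}$.
\end{Lem}
{\sc Proof.}
Let $j\in J$ be large and $h=h_j$. Riemannian and Euclidean lengths are comparable on bounded sets.

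Suppose that $|G^*\alpha(e)|\ge c$ on a compact set $E\subset\{f=G\}$ of positive measure, for a unit vector $e$.
For $x\in E\cap(E-he)$ we have
\[
|\alpha_{G(x)}(G(x+he)-G(x))|\ge ch/2 .
\]
If a horizontal curve of Euclidean length $\ell\le1$ joins $G(x)$ to $G(x+he)$, the left side is at most $C\ell^2$.
Hence $d(f(x),f(x+he))\ge c\sqrt h$. Since $|E\cap(E-he)|\to|E|$, we get $L_j\ge ch^{-1/2}$,
which is false for large $j\in J$. This proves the first claim.

Suppose that the second claim fails. After renaming the coordinates, there are an open ball $B$ with closure inside $(0,1)^m$, on which
$|G^*d\alpha(e_1,e_2)|\ge c$, and a compact set $E\subset B\cap\{f=G\}$ with $|E|>0$. On $B$ we define
\[
v=\min\{|f-G|,1\},\qquad \delta(y)=h+\sum_{e=\pm e_1,\pm e_2}d(f(y),f(y+he)),\qquad w=v+\delta .
\]
Then $\|\delta\|_{L^p(B)}\le ChL_j$. For each dyadic number $r\in[h^{1/4},h^{1/8}]$ put
\[
\Phi_r=r\,\one_{\{\delta>r\}}+\frac{\delta w}{r}\,\one_{\{w\le2r\}} .
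\]
Given $x\in E$, let $\sigma\subset B$ be the boundary of the square $x+[0,r]e_1+[0,r]e_2$.
We divide it into $I=4r/h$ steps of length $h$ by points $x=x_0,x_1,\dots,x_I=x$, and we claim that
\begin{equation}\label{oneloop}
\sum_{i<I}\Phi_r(x_i)\ge cr .
\end{equation}
Write $v_i,\delta_i,w_i$ for the values at $x_i$. We may assume that $\delta_i\le r$ for all $i$.
Let $n$ be the first index with $v_n>r$, and let $n=I$ if there is none. For $i<n$ we have $w_i\le2r$, and
$f(x_i)$ is joined to $f(x_{i+1})$ by a horizontal curve $\Gamma_i$ of Euclidean length at most $C\delta_i$.
In particular $|v_{i+1}-v_i|\le C\delta_i$. If $v_n>r$, then $v_0=0$ gives
\[
r^2\le\sum_{i<n}(v_{i+1}^2-v_i^2)\le C\sum_{i<n}\delta_iw_i .
\]
Otherwise the $\Gamma_i$ form a closed horizontal curve $\Gamma$. Both $\Gamma_i$ and $G([x_i,x_{i+1}])$ have length at most
$C\delta_i$ and lie within $Cw_i$ of $G(x_i)$, so the affine homotopy between them has area at most $C\delta_iw_i$.
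Stokes' theorem, applied on the square and on the homotopy, yields
\[
cr^2\le\Big|\int_{G\circ\sigma}\alpha\Big|=\Big|\int_{G\circ\sigma}\alpha-\int_\Gamma\alpha\Big|\le C\sum_{i<n}\delta_iw_i .
\]
In both cases \eqref{oneloop} follows.

Integrating \eqref{oneloop} over $x\in E$, we get $cr|E|\le(4r/h)\int_B\Phi_r$. There are at least $2^j/8$ values of $r$, hence
\[
c\,2^jh\le\int_B\sum_r\Phi_r .
\]
Summing two geometric series gives $\sum_r\Phi_r\le6\delta$. Outside the set
\[
W_j=\{h^{1/2}\le v\le2h^{1/8}\}\cup\{\delta>h^{1/2}\}
\]
we have $\delta<r$, and either $w>2r$ for all $r$ or $w\le2h^{1/2}$. So $\sum_r\Phi_r\le4h^{1/4}\delta$ there.
By H\"older's inequality,
\[
b_j\le C\big(|W_j|^{1/p'}+h_j^{1/4}\big).
\]
The function $v$ does not depend on $j$, and $|\{\delta>h^{1/2}\}|\le CL_jh^{1/2}$.
Remark~\ref{disc} shows that $\sum_{j\in J}|W_j|<\infty$. Thus $(b_j)_{j\in J}\in\ell^{p'}$, contrary to \Op. $\Box$

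\begin{The}\label{frob}
Let $1\le p\le\infty$, let $\omega$ satisfy \Op\ and let $f\in B^\omega_p(Q,(\R^N,d))$.
At almost every point $x$ of approximate differentiability, the image $\Pi$ of $\ap Df(x)$ is contained in $\cV_{f(x)}$, and
\[
[V,V'](f(x))\in\cV_{f(x)}
\]
for all $C^1$ sections $V,V'$ of $\cV$ whose values at $f(x)$ lie in $\Pi$.
In $\He^n$ this gives $\dim\Pi\le n$. In particular, $\He^1$ contains no horizontal surface of class $B^\omega_p$.
\end{The}
{\sc Proof.}
By \cite[3.1.8, 3.1.16]{Fed}, almost all of the set of approximate differentiability is covered by countably many sets on which
$f$ and $\ap Df$ agree with a $C^1$ mapping and its differential. We apply Lemma~\ref{loop} to these mappings and to
countably many forms $\alpha$ that span the annihilator of $\cV$ at every point, and we use $d\alpha(V,V')=-\alpha([V,V'])$.
In $\He^n$ the differential of the contact form is symplectic on the horizontal space, so its isotropic subspaces have dimension at most $n$. $\Box$

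\medskip
By Remark~\ref{sob}, the case $p=1$, $\omega(t)=t$ contains the nonexistence and low rank theorems of \cite{Mag,MMM,BHW}.
For Lipschitz mappings into $\He^1$ and into general Carnot--Carath\'eodory spaces, see Ambrosio and Kirchheim \cite{AK}
and Alberti, Massaccesi and Merlo \cite{AMM}.
Integration over small loops is the method of \cite{MMM,BHW}, where it is combined with a blow-up in $W^{1,1}$.
In Lemma~\ref{loop} the blow-up is replaced by the fact that every scale has a definite cost and that these costs add up.
The modulus has to be measured with $d$: Haj\l asz and Mirra \cite{HM} constructed graphs with horizontal tangent
planes over almost every point and with any Euclidean modulus weaker than Lipschitz.

We now take $m=2$ and turn to the positivity of $\cH^3$. For continuous parametrizations we will need only a Euclidean modulus,
and no derivatives at all.

\begin{Def}
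The pair $(p,\omega)$ is {\em regular} in the following cases: $p=\infty$ and $\omega$ is arbitrary;
$1<p<\infty$ and for every $\beta<1$ there is $C$ with $\omega(st)\le Cs^\beta\omega(t)$ for $0<s,t\le1$;
$p=1$ and $\omega(t)=t$.
\end{Def}

For $1<p<\infty$ this includes all moduli that equal $t$ times powers of iterated logarithms near $0$.
The restriction at $p=1$ is necessary, see Remark~\ref{pone}.
For a continuous $f:Q\to Y$ we write $\osc(x,y)=\diam f([x,y])$. Given $\ep>0$, let $\cN(x,y)$ be the number of dyadic
subsegments of $[x,y]$, the whole segment included, whose image has diameter greater than $\ep$. It is finite by uniform continuity.
The Hausdorff measures of $Y$ are denoted by $\cH^\alpha_Y$.

\begin{Lem}\label{osc}
Let $(p,\omega)$ be regular with $1<p<\infty$, and let $f\in B^\omega_p(Q,Y)$ be continuous. For $|z|\le1$, integrating over $Q\cap(Q-z)$, we have
\[
\int\osc(x,x+z)^p\,dx\le C\omega(|z|)^p,\qquad \int\cN(x,x+z)\,dx\le C\ep^{-p}\omega(|z|)^p .
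\]
If $p>2$, then $f$ is H\"older continuous and $\cH^3_Y(f(Q))=0$.
\end{Lem}
{\sc Proof.}
By continuity,
\[
\osc(x,x+z)\le2\sum_{i\ge0}\ \max_{0\le l<2^i}d_Y\big(f(x+l2^{-i}z),f(x+(l+1)2^{-i}z)\big).
\]
The $i$-th term has $L^p$ norm at most $C2^{i/p}\omega(2^{-i}|z|)$. Taking $\beta>1/p$ we get the first estimate.
Chebyshev's inequality then bounds the second integral by $C\ep^{-p}\sum_i2^i\omega(2^{-i}|z|)^p$, which gives the second one.

If $p>2$, let $q=\min\{p,3\}$ and $2/q<\beta<1$. The fractional Morrey inequality \cite[Theorem~8.2]{DPV}, rescaled and applied to the functions
$d_Y(f(\cdot),a)$ minus their means, shows that every square $R\subset Q$ of side $\ell$ satisfies
\[
(\diam f(R))^q\le C\ell^{\beta q-2}\int_R\int_R\frac{d_Y(f(x),f(y))^q}{|x-y|^{2+\beta q}}\,dx\,dy .
\]
The integral over $Q\times Q$ is finite by regularity. So $f$ is H\"older continuous, and summing over fine grids gives $\cH^q_Y(f(Q))=0$. $\Box$

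\medskip
For $h>0$ and a nonnegative function $F$ on $Q\times Q$ we put
\[
\lan F\ran_h=h^{-3}\iint_{x,y\in Q,\ |x-y|\le h}F(x,y)\,dx\,dy .
\]
Balls $B(x,s)$ will be closed. Shrinking $Q$ towards $x\in Q$ shows that $|Q\cap B(x,s)|\ge s^2/2$ for $s\le\sqrt2$.

\begin{Lem}\label{iso}
Let $U\subset Q$ be measurable with $|Q\sm U|\ge c_1>0$, and let $0<h\le1$. Then, with $c$ depending only on $c_1$,
\[
\lan\one_U(x)\one_{Q\sm U}(y)\ran_h\ge\frac{c\,|U|}{|U|^{1/2}+h}.
\]
\end{Lem}
{\sc Proof.}
Call the left side $P_h$. Since $Q$ is convex, for every positive integer $n$ we have
$|\{x\in U:x+nz\in Q\sm U\}|\le n\,|\{x\in U:x+z\in Q\sm U\}|$. Hence $P_{nh}\le P_h$.
Let $s$ be the least positive multiple of $h$ with $s^2\ge4|U|$, so that $s\le2|U|^{1/2}+h\le3$.
For $x\in Q$, the set $B(x,s)\cap(Q\sm U)$ has measure at least $s^2/4$ if $s\le\sqrt2$, and at least $c_1s^2/9$ otherwise.
Thus $P_h\ge P_s\ge c|U|/s$. $\Box$

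\medskip
The next theorem holds for any metric target. The tree in its proof is the one used by Wenger and Young \cite{WY} and by Z\"ust \cite{Zus},
whose metric we adopt. The last step adapts the divergence of branched transport costs at the critical exponent, for which see \cite{BCM}.

\begin{The}\label{tree}
Let $(p,\omega)$ be regular and satisfy \Op. Let $Y$ be a metric space and let $f\in B^\omega_p([0,1]^2,Y)$ be continuous.
If $f(Q)$ has topological dimension at most one, then
\[
\cH^2_Y(f(Q\sm Z))=0
\]
for some $Z\subset Q$ with $|Z|=0$. If $p>2$, one can take $Z=\emptyset$.
\end{The}
{\sc Proof.}
We assume that the conclusion fails and show that $(b_j)_{j\in J}\in\ell^{p'}$.

{\em Step 1: a tree.}
By the monotone-light factorization \cite[Chapter~VIII]{Why}, $f=\pi\circ g$, where $g$ maps $Q$ continuously onto a compact metrizable
space $T$ and has connected fibres, while $\pi$ is continuous with totally disconnected fibres.
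Such a $\pi$ does not lower dimension \cite[Theorem~VI~7]{HW}, so $\dim T\le1$.
If $T$ contained a circle, it would therefore retract onto it \cite[Theorem~VI~4]{HW}.
The composition of $g$ with the retraction lifts to $\R$. The lift is constant on the fibres of $g$, so it descends to $T$ and
lifts the identity of the circle, which is absurd.

Hence $T$ is a dendrite, that is, a locally connected continuum without circles. Any two points $s,t$ are joined by a unique arc $[s,t]$,
which lies in every connected set containing them and is small when they are close \cite[Chapter~V]{Why}.
We give $T$ the compatible metric $D(s,t)=\diam\pi([s,t])$. It does not increase on passing to subarcs, $\pi$ is 1-Lipschitz, and
$D(g(x),g(y))\le\osc(x,y)$.

Fix a point $o$ that disconnects $T$, and set
\[
T_t=\{s\in T:t\in[o,s]\},\qquad U_t=g^{-1}(T_t),\qquad a(t)=|U_t| .
\]
Any two of the closed sets $T_t$ are nested or disjoint. If $s\in T_t$ and $s'\notin T_t$, then $t\in[s,s']$.
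For $t\ne o$ the set $T_t$ lies in one component of $T\sm\{o\}$. These components are open and there are at least two of them, so
$|Q\sm U_t|\ge c_1>0$ for all $t\neq o$.

{\em Step 2: a measure.}
Let $\nu$ be the image of Lebesgue measure under $g$. There is a Borel probability measure $\mu$ on $T$ such that
\begin{equation}\label{frost}
\mu(B(s,r))\le Cr^2\ \text{ for all $s,r$},\qquad\text{and}\qquad \mu\le C\nu\ \text{ if $p\le2$}.
\end{equation}
Indeed, if $p>2$ then $\cH^2_T(T)>0$, and Frostman's lemma in compact metric spaces applies \cite[Theorem~8.17]{Mat}.
Let $p\le2$. The set $T'$ where $\sup_r r^{-2}\nu(B(s,r))=\infty$ is $\cH^2_T$-null, by the $5r$-covering lemma.
We have $\nu(T\sm T')>0$, since otherwise the conclusion would hold with $Z=g^{-1}(T\sm T')$.
So we can take for $\mu$ the normalized restriction of $\nu$ to a set where that supremum is bounded.

{\em Step 3: length at a given scale.}
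Let $j\in J$ be large and put
\[
h=h_j,\qquad L=L_j,\qquad\ep=h^\gamma,\qquad\eta=h^{\gamma/2},\qquad\rho=h^{\gamma/4}.
\]
Here $\gamma=1/2$, unless $2<p<\infty$, in which case we fix $\gamma\in(0,1/2]$ smaller than a H\"older exponent of $f$.
If $p>2$ and $\ell\in\{h,\rho\}$, then $\osc(x,y)\le\ell^\gamma$ whenever $|x-y|\le2\ell$.
For $p=\infty$ this follows from $\omega(2\ell)\le2\ell L$.
If $a(t)<\ell^2$, every point of $U_t$ is within $2\ell$ of a point of $Q\sm U_t$. Therefore
\begin{equation}\label{small}
T_t\subset B(t,\ell^\gamma)\qquad\text{if $p>2$, $\ \ell\in\{h,\rho\}$ and $a(t)<\ell^2$}.
\end{equation}

Let $u(s)$ be the infimum of $\sum_iD(t_{i-1},t_i)$ over the finite chains from $o$ to $s$ with all steps at most $\ep$.
Then $D(o,\cdot)\le u<\infty$, and $|u(s)-u(t)|\le D(s,t)$ when $D(s,t)\le\ep$. Moreover,
\[
u(s)-u(t)\ge\max\{0,D(s,t)-\ep\}\qquad\text{for }s\in T_t .
\]
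To see this for $t\ne o$, let $t_i$ be the first point in $T_t$ of a chain from $o$ to $s$. Then $t\in[t_{i-1},t_i]$.
So the first $i$ steps add up to at least $u(t)$, and the others to at least $D(t_i,s)\ge D(t,s)-\ep$.

If $(s_n)$ is dense in $T$, the arcs $[o,s_n]$ cover every half-open arc $[o,s)$.
The Stieltjes measures of $u$ on these arcs define a $\sigma$-finite measure $\lambda$ without atoms, concentrated on their union,
with $\lambda([t,s])=u(s)-u(t)$ for $s\in T_t$. Consider the pseudometric $\Delta(s,t)=\lambda([s,t])$.
Splitting $[s,t]$ at the last common point of $[o,s]$ and $[o,t]$, we find
\begin{equation}\label{comp}
D\le\Delta+2\ep,\qquad\qquad\Delta\le2D\quad\text{where }D\le\ep .
\end{equation}

Put $P(t)=\lan\one_{U_t}(x)\one_{Q\sm U_t}(y)\ran_h$. We claim that
\begin{equation}\label{energy}
P(t)\ge\frac{c\,a(t)}{a(t)^{1/2}+h}\quad(t\ne o),\qquad\quad\int P\,d\lambda\le\lan\Delta(g(x),g(y))\ran_h\le CL .
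\end{equation}
Lemma~\ref{iso} and Fubini's theorem give the first two inequalities.
If $p=1$, then by \eqref{comp} $\Delta(g(x),g(x+z))$ is at most twice the length of $f$ along $[x,x+z]$.
By Fatou's lemma the integral of this length in $x$ is at most $C|z|$, and the last inequality follows.
Let $p>1$ and $|x-y|\le h$. If $\cN(x,y)=0$, then $\Delta(g(x),g(y))\le2\osc(x,y)$, and
\begin{equation}\label{oscp}
\|\osc(\cdot,\cdot+z)\|_{L^p}\le ChL\qquad\text{for }|z|\le h,
\end{equation}
by Lemma~\ref{osc}, or trivially if $p=\infty$. The case $\cN(x,y)\ge1$ occurs only for $p\le2$.
Then $[x,y]$ is the union of at most $2\cN(x,y)$ segments with oscillation at most $\ep$, so $\Delta(g(x),g(y))\le4\ep\cN(x,y)$.
By Lemma~\ref{osc}, for large $j\in J$,
\begin{equation}\label{bad}
\lan4\ep\cN\ran_h\le CL^ph^{(p-1)/2}\le1 .
\end{equation}
This proves \eqref{energy}.

{\em Step 4: separating $\mu$ from the trunk.}
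The set $S_j=\{t:a(t)\ge\rho^2\}$ contains $[o,t]$ whenever it contains $t$, and $\lambda(S_j)\le CL/\rho$ by \eqref{energy}.
Suppose that two or more points of $S_j$ are $\eta$-separated for $\Delta$. Their open $\Delta$-balls of radius $\eta/2$ are disjoint,
and each meets $S_j$ in $\lambda$-measure at least $\eta/2$.
By \eqref{comp}, $S_j$ is thus covered by at most $1+CL/(\rho\eta)$ balls of $D$-radius $3\eta$. Hence
\[
\mu\{s:D(s,S_j)<\eta\}\le C(\eta^2+L\eta/\rho)\le CL_jh_j^{\gamma/4},
\]
which is summable over $J$. So there is a compact set $A\subset T$ with $\mu(A)>0$ and
\begin{equation}\label{sep}
D(A,S_j)\ge h_j^{\gamma/2}\qquad\text{for all large }j\in J .
\end{equation}
We replace $\mu$ by its normalized restriction to $A$. This preserves \eqref{frost}. Set $M(t)=\mu(T_t)$.

{\em Step 5: an upper bound.}
There is a function $\psi\in L^{p'}(\nu)$, independent of $j$, such that
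\begin{equation}\label{psi}
M(t)\le\psi(s)^2a(t)\quad\text{for $\lambda$-a.e.\ $t$ with $a(t)>0$, and all $s\in T_t$}.
\end{equation}
For $p\le2$ a constant will do. For $p>2$, fix a countable set that is dense in each arc $[o,s_n]$, and let $\psi(s)^2$ be the supremum of $M(t)/a(t)$ over its
points $t\in[o,s]$ with $a(t)>0$. Since $T_t=\bigcap_iT_{t_i}$ when $t_i$ increases to $t$ along $[o,t]$, we have \eqref{psi}.
The set $\{\psi^2>\kappa\}$ is a countable union of sets $T_t$ with $\nu(T_t)\le\mu(T_t)/\kappa$. They are nested or disjoint, so
$\nu\{\psi^2>\kappa\}\le1/\kappa$. As $p'<2$, we get $\psi\in L^{p'}(\nu)$.

For a Borel set $F\subset\{a\ge h^2\}$ let $W(F)=\{x\in Q:D(g(x),F)\le\ep\}$ if $p>1$, and $W(F)=Q$ if $p=1$.
On $F\sm\{o\}$ we have $a^{1/2}\le CP$. Hence \eqref{psi} and Fubini's theorem give the first of the inequalities
\begin{equation}\label{upper}
\begin{split}
\int_FM^{1/2}\,d\lambda&\le C\big\lan\psi(g(x))\,\lambda\big(F\cap[g(x),g(y)]\big)\big\ran_h\\
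&\le CL\,\|\psi\circ g\|_{L^{p'}(W(F))}+C .
\end{split}
\end{equation}
For $p=1$ the second one follows from \eqref{energy}. For $p>1$, a pair with $\cN(x,y)=0$ contributes only if $x\in W(F)$, and we use
H\"older's inequality in $x$ with \eqref{oscp}. The other pairs occur only when $\psi$ is constant, and they are controlled by \eqref{bad}.

We deduce that
\begin{equation}\label{tail}
\int_{T\sm S_j}M\,d\lambda\le CL\rho^\gamma .
\end{equation}
If $p\le2$, this follows from \eqref{energy}, because $M\le Ca\le C\rho P$ outside $S_j$.
If $p>2$, then $M^{1/2}\le C\rho^\gamma$ outside $S_j$ by \eqref{frost} and \eqref{small}, so \eqref{upper} bounds the integral over
$\{h^2\le a<\rho^2\}$. For the remaining part, \eqref{small} and \eqref{comp} give
\[
\int_{\{a<h^2\}}M\,d\lambda=\int\lambda\big([o,s]\cap\{a<h^2\}\big)\,d\mu(s)\le2\ep\le2\rho^\gamma .
\]

{\em Step 6: a lower bound.}
Let $\theta=\gamma^2/8$. For dyadic $r\in[h^\theta,h^{\theta/2}]$ put
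\[
M_r(t)=\mu\{s\in T_t:\Delta(s,t)\le r\}.
\]
Since $r\ge\ep$, \eqref{frost} and \eqref{comp} show that $M_r\le\min\{M,Cr^2\}$ and that $M_r(t)=0$ if $D(t,A)>3r$.
In particular $\sum_rM_r/r\le CM^{1/2}$. By Fubini's theorem and $u\ge D(o,\cdot)$,
\[
\int M_r\,d\lambda=\int\min\{r,u\}\,d\mu\ge r(1-Cr^2)\ge r/2 .
\]
By \eqref{tail}, the part of this integral outside $S_j$ is at most $CLh^{2\theta}\le r/4$.
We divide by $r$ and sum over the at least $c2^j$ values of $r$. With $F_j=\{t\in S_j:D(t,A)\le3h^{\theta/2}\}$ we obtain
\[
c\,2^j\le\int_{F_j}M^{1/2}\,d\lambda .
\]
For large $j\in J$, \eqref{upper} now yields $b_j\le C\|\psi\circ g\|_{L^{p'}(W(F_j))}$.
If $p=1$, these $b_j$ are bounded. If $p>1$, then \eqref{sep} gives
\[
W(F_j)\subset\{x\in Q:h_j^\gamma\le D(g(x),A)\le h_j^{\theta/4}\},
\]
and these sets have bounded overlap. In either case $(b_j)_{j\in J}\in\ell^{p'}$, contrary to \Op. $\Box$

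\medskip
The following lemma is a form of Gromov's dimension comparison \cite[Section~2.1]{Gro}. We include a proof.

\begin{Lem}\label{dim}
A compact set $\Sigma\subset\He^1$ with $\cH^3(\Sigma)=0$ has topological dimension at most one.
\end{Lem}
{\sc Proof.}
The fibres of $\pi_1(x)=(x_2,x_3+x_1x_2)$ are the integral lines of $X_1$. Left translations act on the target of $\pi_1$ by
area preserving affine maps, so a ball of radius $r$ has an image of area $Cr^3$. Hence $|\pi_1(\Sigma)|=0$.
Thus $|\Sigma|=0$ and almost every integral line of $X_1$ misses $\Sigma$. The same holds for $X_2$.

Let $U\subset\R^3$ be open and connected, and let $\chi$ be the characteristic function of a component of $U\sm\Sigma$.
It is locally constant in $U$ along the lines that miss $\Sigma$. So $X_1\chi=X_2\chi=0$ in the sense of distributions in $U$, and then
$2\der_{x_3}\chi=[X_1,X_2]\chi=0$. Therefore $U\sm\Sigma$ is connected.
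By the theorem of Frankl and Pontrjagin \cite{FP}, see also \cite{Ale}, a nowhere dense compact subset of $\R^3$
that disconnects no connected open set has dimension at most one. $\Box$

\begin{The}\label{heis}
Let $(p,\omega)$ be regular and satisfy \Op. Let $f:[0,1]^2\to\He^1$ be continuous and let $\Sigma=f(Q)$.
\begin{enumerate}
\item Let $f\in B^\omega_p(Q,(\R^3,|\cdot|))$. If $\Htwe(f(Q\sm Z))>0$ for every null set $Z$, then $\cH^3(\Sigma)>0$.
For $p>2$ it suffices that $\Htwe(\Sigma)>0$.
\item Let $f\in B^\omega_p(Q,(\He^1,d))$. If $p>2$, then $\cH^2(\Sigma)=0$.
If $p\le2$ and $f$ maps null sets to $\cH^2$-null sets, then $0<\cH^2(\Sigma)<\infty$ is impossible.
\end{enumerate}
\end{The}
{\sc Proof.}
If $\cH^3(\Sigma)=0$, then Lemma~\ref{dim} allows us to apply Theorem~\ref{tree}. With the Euclidean metric this proves (1).
In (2) with $p>2$ we do have $\cH^3(\Sigma)=0$. This follows from Lemma~\ref{osc} if $p<\infty$, and from
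$h_j^{-2}\omega(2h_j)^3\to0$ along $J$ if $p=\infty$. For $p\le2$ it follows from $\cH^2(\Sigma)<\infty$.
Theorem~\ref{tree} with the metric $d$ then gives $\cH^2(\Sigma)=0$. $\Box$

\begin{Rem}
By the area formula, the hypothesis on $f(Q\sm Z)$ in (1) holds if $\ap Df$ has rank two on a set of positive measure.
In particular, every continuous BV mapping with this property has an image of positive measure $\cH^3$.
Continuity is needed here, since Balogh, Hoefer-Isenegger and Tyson \cite{BHIT} constructed a BV graph with positive and finite measure $\cH^2$.
Their question about the regularity of such surfaces was the motivation of \cite{Mag}.
\end{Rem}

It remains to show that \Op\ cannot be weakened. We use a Cantor set joined up by a tree of curves, a device that goes back to
Kaufman \cite{Kau} and is also used in \cite{HT}. The point is the choice of the gaps. From now on $m=k$ is the rank of $\cV$.

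\begin{Lem}\label{block}
Assume that \Op\ fails. There is a compact set $K\subset(0,1)^m$ with $|K|\ge2^{-m}$ such that, for every $q\in\R^N$ and all small $\tau>0$,
there is a continuous $\ph:\R^m\to(\R^N,d)$ with the following properties, where $C$ is independent of $\tau$.
\begin{enumerate}
\item $\ph=q$ outside $(0,1)^m$, and $\ph$ is locally Lipschitz outside $K$.
\item $d(\ph,q)\le C\tau$ and $[\ph]_{p,\omega}\le C\tau$, with $L^p$ norms taken on $\R^m$.
\item In the Euclidean sense $\ph|_K$ is Lipschitz, and at each $x\in K$ it has a differential relative to $K$ with image $\cV_{\ph(x)}$.
\item In $\He^1$, we have $\cH^2(\ph(E))\le C\tau^2|E|$ for measurable $E\subset K$.
\end{enumerate}
\end{Lem}
{\sc Proof.}
Let $\sigma_i>0$ with $\sum_{i\ge1}\sigma_i\le1/2$, and put $s_i=1-\sigma_1-\dots-\sigma_i$.
The cube of generation $0$ is $Q$. We cut each cube $R$ of generation $i-1$ into $2^m$ equal cubes, and in each of them we take the
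concentric closed cube $R'$ of side $2^{-i}s_i$. These $R'$ form generation $i$.
The frame left around $R'$ has width $2^{-i-1}\sigma_i$, and the frames of generation $i$ have total volume at most $m\sigma_i$.
Let $K$ be the set of points that lie in a cube of every generation. Then $|K|\ge2^{-m}$.

Let $V_1,\dots,V_m$ be $C^1$ vector fields spanning $\cV$ near $q$. Write $V(a)z=\sum_lz_lV_l(a)$, and let $c_R$ be the centre of $R$.
Put $q_Q=q$. Given $q_R$, we follow the field $\tau V(\cdot)(c_{R'}-c_R)$ from $q_R$ for time one, and we call the endpoint $q_{R'}$.
This curve is horizontal and has speed at most $C\tau2^{-i}$. For small $\tau$ all these curves stay near $q$.

Let $\ph_0=q$. We obtain $\ph_i$ from $\ph_{i-1}$, which equals $q_R$ on $R$, as follows. On $R'$ it equals $q_{R'}$.
On the frame around $R'$ it runs through the curve from $q_R$ to $q_{R'}$, the time being an affine function of $\max_l|(x-c_{R'})_l|$.
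The $\ph_i$ are Lipschitz for $d$ and converge to a mapping $\ph$ with $d(\ph,\ph_i)\le C\tau2^{-i}$.
This gives (1) and the first part of (2).

The local Lipschitz constant of $\ph_i$ is at most $C\tau/\sigma_l$ on the frames of generation $l\le i$, and vanishes elsewhere.
For $2^{-i-1}<|z|\le2^{-i}$, $i\ge1$, integration along segments gives
\begin{equation}\label{mod}
\|d(\ph(\cdot+z),\ph)\|_{L^p}\le C\tau|z|\Big(1+\big\|(\sigma_l^{-1/p'})_{l\le i}\big\|_{\ell^p}\Big).
\end{equation}
We now choose the gaps, using $(b_j)\in\ell^{p'}$. Let $2^j\le i<2^{j+1}$.
If $p=1$, we take $\sigma_i=ci^{-2}$, and the last norm equals $i\le CL_j$. If $p>1$, we take
\[
\sigma_i=c\,2^{-j}\beta_j^{p'},\qquad\text{where}\quad\beta_j=\sum_{n\ge0}2^{-|n-j|/2}b_n .
\]
Then $(\beta_j)\in\ell^{p'}$, so $\sum\sigma_i\le1/2$ for small $c$. Also $\beta_j\ge b_j$ and $\beta_{j+1}\le\sqrt2\,\beta_j$.
Hence the last norm in \eqref{mod} is at most
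\[
C\sum_{n\le j}2^n/\beta_n\le C2^j/\beta_j\le CL_j .
\]
Since $|z|\le h_j$, we have $|z|L_j\le\omega(|z|)$. The case $|z|>1/2$ is trivial, so (2) is proved.
In all cases $\sigma_i\ge ci^{-C}$, because $\beta_j\ge2^{-j/2}b_0$.

For $R'$ of generation $i$ we have $q_{R'}-q_R=\tau V(q_R)(c_{R'}-c_R)+O(4^{-i})$. Summing over the later generations, we get
\[
\ph(x)=q_{R}+\tau V(q_{R})(x-c_{R})+O(4^{-i})
\]
whenever $R$ has generation $i$ and $x\in K\cap R$. If $R$ is the last cube containing two distinct points $x,y\in K$, then
\[
\ph(y)-\ph(x)=\tau V(\ph(x))(y-x)+O(4^{-i}),\qquad|x-y|\ge2^{-i-1}\sigma_{i+1}.
\]
Since $2^{-i}/\sigma_{i+1}\to0$, this proves (3).
Finally, when $m=2$, a square of generation $i$ has area at least $4^{-i-1}$, and its image has $d$-diameter at most $C\tau2^{-i}$.
Covering $E$ by disjoint small squares of the construction inside an arbitrary open neighbourhood of $E$, we get (4). $\Box$

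\begin{The}\label{sharp}
Let $1\le p\le\infty$ and let $\omega$ be a modulus for which \Op\ fails. Then there is a continuous $f\in B^\omega_p([0,1]^k,(\R^N,d))$,
with values in any prescribed nonempty open set, such that $\ap Df(x)$ exists and has image $\cV_{f(x)}$ for almost every $x$.

In $\He^1$ we can also require that $f$ maps null sets to $\cH^2$-null sets, and that $\Sigma=f(Q)$ is countably $\Htwe$-rectifiable,
has horizontal tangent planes $\Htwe$-a.e., and satisfies
\[
\Htwe(\Sigma)>0,\qquad0<\cH^2(\Sigma)<\infty .
\]
\end{The}
{\sc Proof.}
Since $(b_j)$ is bounded, $t/\omega(t)\to0$ as $t\to0$.
We construct continuous mappings $f_n$ and open sets $\Omega_n$ on which $f_n$ is locally Lipschitz for $d$.
We start with a constant $f_0$ in the prescribed open set, with $\Omega_0=(0,1)^m$ and with a small $\ep_0>0$.

Choose a finite union $P_n\subset\Omega_{n-1}$ of closed dyadic cubes with $|P_n|\ge|\Omega_{n-1}|/2$, and then a positive $\ep_n\le\ep_{n-1}/2$.
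Cut $P_n$ into cubes of a small side $\ell$. Let $\Theta$ be the identity outside the interiors of these cubes, and let it map each of them radially onto itself,
collapsing the concentric cube of side $\ell/2$ to the centre. Its Lipschitz constant can be taken independent of $\ell$.
For small $\ell$, the mapping $\tilde f=f_{n-1}\circ\Theta$ satisfies $d(\tilde f,f_{n-1})\le C_n\ell$ and
\[
d(\tilde f(x),\tilde f(y))\le d(f_{n-1}(x),f_{n-1}(y))+C_n\min\{|x-y|,\ell\},
\]
where $C_n$ depends on the Lipschitz constant of $f_{n-1}$ near $P_n$ but not on $\ell$.
Since $\min\{t,\ell\}\le\omega(t)\ell/\omega(\ell)$, we have $[\tilde f]_{p,\omega}\le[f_{n-1}]_{p,\omega}+C_n\ell/\omega(\ell)$.

On each of the finitely many collapsed cubes, $\tilde f$ has a constant value $q$. There we replace it by the mapping $\ph$ of Lemma~\ref{block}, with its domain rescaled.
This defines $f_n$. Taking first $\ell$ and then $\tau$ small, we obtain
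\[
d(f_n,f_{n-1})\le\ep_n,\qquad[f_n]_{p,\omega}\le[f_{n-1}]_{p,\omega}+2^{-n}.
\]
Let $K_n$ be the union of the new copies of $K$, and let $\Omega_n=\Omega_{n-1}\sm K_n$.
As $|K_n|\ge4^{-m}|P_n|$, the set $Z=Q\sm\bigcup_nK_n$ is null.
The $f_n$ converge uniformly to some $f\in B^\omega_p(Q,(\R^N,d))$, with $d(f,f_{n-1})\le2\ep_n$ and $f=f_n$ on $K_n$.
Lemma~\ref{block}(3), used at the density points of the sets $K_n$, proves the first assertion.

In $\He^1$, every Lipschitz image of a planar set is $\cH^2$-null \cite[Theorem~7.2]{AK}, so $\cH^2(f_n(\Omega_n))=0$.
We can therefore choose $\ep_n$ so that the closed $2\ep_n$-neighbourhood $E_n$ of the compact set $f_{n-1}(P_n)$ has two-dimensional Hausdorff content less than $2^{-n}$.
We also choose $\tau$ so that $\cH^2(f(K_n))\le2^{-n}$.
If $x\in Z\sm\der Q$ lies in only finitely many $P_n$, then $f(x)\in\bigcup_nf_n(\Omega_n)$. Otherwise $f(x)$ lies in infinitely many $E_n$.
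Since $f$ is constant on $\der Q$, it follows that $\cH^2(f(Z))=0$.
Hence $\cH^2(\Sigma)<\infty$, and Lemma~\ref{block}(4) shows that null sets have $\cH^2$-null images.
On bounded sets $|a-b|\le Cd(a,b)$, so $\Htwe\le C\cH^2$ there.
The remaining claims follow from the area formula for the Euclidean Lipschitz mappings $f|_{K_n}$. $\Box$

\medskip
Theorems~\ref{frob}, \ref{heis} and~\ref{sharp} combine as follows.

\begin{Cor}
Let $1\le p\le\infty$ and let $\omega$ be any modulus. Then $\He^1$ contains no horizontal surface of class $B^\omega_p$ if and only if \Op\ holds.
More generally, let $\cV$ be non-involutive at every point. Then \Op\ holds if and only if no $f\in B^\omega_p([0,1]^k,(\R^N,d))$ has an approximate differential of rank $k$
on a set of positive measure.
\end{Cor}

\begin{Cor}
For any modulus $\omega$ the following are equivalent.
\begin{enumerate}
\item $\int_0^1dt/\omega(t)=\infty$.
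\item Every $f:[0,1]^2\to\He^1$ with $d(f(x),f(y))\le C\omega(|x-y|)$ satisfies $\cH^2(f(Q))=0$.
\item Every $f:[0,1]^2\to\He^1$ with $|f(x)-f(y)|\le C\omega(|x-y|)$ and $\Htwe(f(Q))>0$ satisfies $\cH^3(f(Q))>0$.
\end{enumerate}
\end{Cor}

\begin{Rem}
The null sets in Theorems~\ref{tree} and~\ref{heis} cannot be dispensed with when $p\le2$, even for $\omega(t)=t$.
Indeed, every compact length space is the image of a continuous $W^{1,2}$ mapping of the square \cite{HT}.
This applies to the set $\ph(Q)\subset\He^1$ of Lemma~\ref{block} with its length metric, for which $\ph$ is still continuous.
This set has positive measure $\Htwe$ and finite measure $\cH^2$.
\end{Rem}

\begin{Rem}\label{pone}
For $p=1$, Theorem~\ref{heis}(1) fails for every modulus with $\omega(t)/t\to\infty$ as $t\to0$.
To see this, construct $\ph$ as in Lemma~\ref{block} with the fields $X_1,X_2$, with $q=0$, $\tau=1$, and with gaps so small that $\sum_i\sigma_i/\omega(\sigma_i)<\infty$.
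We still have $\cH^2(\ph(Q))<\infty$. On $K$ the first two components of $\ph$ equal $x-c_Q$, so $\Htwe(\ph(Q\sm Z))>0$ for every null set $Z$.

Let $\chi_i$ equal $q_R+V(q_R)(x-c_R)$ on each square $R$ of generation $i$, and $\chi_{i-1}$ elsewhere in $Q$.
On each such square $\chi_i-\chi_{i-1}$ has size $O(4^{-i})$ and gradient $O(2^{-i})$, so its BV norm on $Q$ is $O(2^{-i})$.
The limit $\chi$ is thus in BV, and it equals $\ph$ on $K$.
The restriction of $\ph-\chi$ to the frames of generation $i$, extended by zero, has $L^1$ norm at most $C\sigma_i$ and total variation at most $C$.
Hence the Euclidean $L^1$ modulus of $\ph$ is at most $Ct+C\sum_i\min\{t,\sigma_i\}\le C\omega(t)$ for $t\le\sqrt2$.
\end{Rem}

Theorems~\ref{frob} and~\ref{sharp} hold in every dimension, whereas the proof of Theorem~\ref{heis} depends on the factorization through a tree.
We do not know the sharp modulus that forces $\cH^{m+1}(\Sigma)>0$ for continuous $m$-dimensional surfaces in $\He^n$ when $n\ge2$ and $n<m\le2n$.

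\end{document}
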